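\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sq}{\mathcal{S}_q}
\newcommand{\St}{\mathcal{S}_t}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rc}{\check R}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
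\newtheorem{corollary}[definition]{Corollary}

\title{The Frobenius homomorphism on $\SL_d$ webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the image of every $\SL_d$ web under the Frobenius homomorphism, for all $d$, all roots of unity, and all oriented 3-manifolds. The answer is an explicit state sum over labelings of a cable of the web. For a knot it reduces to Chebyshev threading and its $\SL_d$ analogues. The state sum makes sense for every $q$, and the resulting elements satisfy $\Fr(W^{[m]})=W^{[nm]}$ when $q^2$ has order $n$. We use them to construct a basis of the $\SL_3$ skein algebra of a punctured surface on which every Frobenius homomorphism acts by rescaling the index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\SL_d$ skein module $\Sq(M)$ of an oriented 3-manifold is spanned by labeled graphs in $M$, called webs, subject to the local relations that hold among intertwiners of the quantum group. For $d=2$ it is the Kauffman bracket skein module. For a thickened surface it is an algebra $\Sq(\Sigma)$ that quantizes the character variety.

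Suppose that $q^2$ is a root of unity of order $n$, and let $t=q^{n^2}$. For $d=2$, Bonahon and Wong \cite{BW16} showed that threading the Chebyshev polynomial $T_n$ along each component of a link defines a map $\Fr:\St(M)\to\Sq(M)$, the Frobenius homomorphism. Bonahon and Higgins \cite{BH24} identified the polynomials that replace $T_n$ for larger $d$. These are the polynomials $P_{n,k}$ that express $e_k(\lambda_1^n,\dots,\lambda_d^n)$ in terms of the elementary symmetric functions $e_1,\dots,e_{d-1}$ of $\lambda_1,\dots,\lambda_d$ when $e_d=1$. The corresponding Frobenius maps were studied for $d=3$ in \cite{Hig25,KW24}. For general $d$, Kim, L\^e and Wang \cite{KLW25} proved the threading formula for links in essentially marked 3-manifolds, assuming $[d]_q!\neq0$. A construction through quantum character varieties appears in \cite{GJS25}.

These threading formulas describe the image of a link, whereas the natural bases in higher rank contain webs with vertices. One can rewrite such a web in terms of links by canceling its vertices in pairs, but this is not a local operation and it loses the shape of the web. Computing the image of a general web is posed as an open problem in \cite{CHW26} and in \cite{HSSSSW26}. The latter paper works out the $\mathrm{PGL}_2$ analogue on the torus and on the pair of pants. Its motivation is the search for higher rank versions of the bracelets basis \cite{Thu14,MQ23}.

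In this paper we solve the problem for $\SL_d$ by extending the threading operation from links to arbitrary webs.

\subsection{Main results.}

Let $W$ be a web in $M$. Draw its underlying graph in the plane in any way, without regard to its position in $M$, and call the drawing $D$ a \emph{shadow} of $W$. In Definition \ref{def:thread} we define, for each $m\geq1$ and each $q$, an element
\[
W_D^{[m]}=\sum_\sigma w_D(\sigma)\,W(\sigma)\in\Sq(M).
\]
A state $\sigma$ replaces each edge labeled $k$ by $m$ parallel strands whose labels add up to $mk$. The weight $w_D(\sigma)$ is an explicit signed power of $q^{1/d}$. If $D$ has no crossings, then $W(\sigma)$ is a single web, made of $m$ relabeled copies of $W$. Each crossing of $D$ inserts an explicit sum of pairs of ladders.

\begin{theorem}[Theorem \ref{thm:frob}]
Let $q^2$ have order $n\geq2$ and let $t^{1/d}=q^{n^2/d}$. For every connected oriented 3-manifold $M$ there is a linear map $\Fr:\St(M)\to\Sq(M)$ such that
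\[
\Fr(W)=W_D^{[n]}
\]
for every web $W$ and every shadow $D$ of $W$. It is the unique linear map that threads $P_{n,k}$ along each $k$-labeled component of a link. It is an algebra homomorphism when $M$ is a thickened surface, and its image is transparent when $q^{2n/d}=1$.
\end{theorem}

The proof does not assume that $\Fr$ exists, and it does not require $[d]_q!\neq0$. The idea is that, by skew Howe duality \cite{CKM14}, the ladders on an $n$-strand cable form a representation of a second quantum group, $U_q(\mathfrak{sl}_n)$. The state sum evaluates $D$ for this second quantum group. When $q^2$ has order $n$, all of its fundamental representations have quantum dimension zero. Only trivial summands survive, and these form the Frobenius twist of the original color.

The use of skew Howe duality modulo modules of dimension zero follows \cite{BEEO20}. The idea of extracting a Frobenius twist from several copies of a space appears, in characteristic $p$, in the work of Troesch \cite{Tro05}. What we add is to evaluate the two quantum groups on two unrelated diagrams of the same graph.

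Our second result is the analogue for webs of the identity $T_m\circ T_n=T_{nm}$.

\begin{theorem}[Theorem \ref{thm:comp}]
If $q^2$ has order $n$, then $\Fr\big(W_D^{[m]}\big)=W_D^{[nm]}$ for all $m\geq1$.
\end{theorem}

For $d=3$, the skein algebra of a punctured surface has a basis of non-elliptic webs $W_\kappa$, indexed by a set $\mathcal K$ of integer vectors \cite{SW07,FS22,DS24}.

\begin{theorem}[Theorem \ref{thm:basis}]
Let $d=3$ and let $\Sigma$ be a punctured surface of negative Euler characteristic. Choose a shadow for each $W_\kappa$ with $\kappa$ primitive, and put $B_{m\kappa}=W_\kappa^{[m]}$ and $B_0=\varnothing$. Then $\{B_\kappa:\kappa\in\mathcal K\}$ is a basis of $\Sq(\Sigma)$ for every $q$, and
\[
\Fr(B_\kappa)=B_{n\kappa}
\]
whenever $q^2$ has order $n$.
\end{theorem}

The same rescaling property holds for bracelets, and for quantum theta functions \cite{Man21}. Unlike those bases, ours depends on choices, and we make no claim that its structure constants are positive. In Section \ref{sec:surfaces} we also describe a class of webs whose Frobenius image is a noncommutative polynomial in relabelings of the web. It includes the $\SL_3$ version of the hexagon web on the torus studied in \cite{HSSSSW26}.

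\section{Preliminaries}

Fix $d\geq2$ and $q^{1/d}\in\C^\times$. All 3-manifolds are connected and oriented. For $a,b\in\Z^r$ we write $a\cdot b$ for the dot product and $|a|$ for the sum of the entries.

Let $U_q(\mathfrak{sl}_r)$ be Lusztig's divided power algebra specialized at $q$, with
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i.
\]
Modules are finite-dimensional weight modules of type one. We write $U=U_q(\mathfrak{sl}_d)$.

The exterior algebra $\Lambda(\C^r)$ has generators $x_1,\dots,x_r$, with $x_i^2=0$ and $x_jx_i=-q^{-1}x_ix_j$ for $i<j$. Its standard basis consists of the increasing products $x_S$. The weight of $x_S$ is the indicator vector of $S$. Let $\inv(S,T)$ count the pairs $(i,j)\in S\times T$ with $i>j$. The \emph{merge} $Y_{k,l}:\Lambda^k\otimes\Lambda^l\to\Lambda^{k+l}$ and the \emph{split} $Y'_{k,l}$ are the module maps
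\[
Y_{k,l}(x_S\otimes x_T)=\begin{cases}(-q)^{-\inv(S,T)}x_{S\cup T},&S\cap T=\varnothing,\\0,&\text{otherwise,}\end{cases}
\qquad Y'_{k,l}=q^{kl}\,Y_{k,l}^{\tp}.
\]
Transposes are always taken in the standard bases.

Let $\Rc=\flip\circ\, q^{\wt\cdot\wt}\circ\Theta$, where
\begin{equation}\label{eq:theta}
\Theta=\prod_{\beta>0}\ \sum_{s\geq0}q^{s(s-1)/2}(q-q^{-1})^s\,[s]_q!\;E_\beta^{(s)}\otimes F_\beta^{(s)}.
\end{equation}
The root vectors and the order of the product are as in \cite[Section 8.3]{CP94}. The divided powers $E_\beta^{(s)}$ and $F_\beta^{(s)}$ are $\Z[q^{\pm1}]$-combinations of monomials in the $E_i^{(s')}$ and the $F_i^{(s')}$, respectively. The braiding of two modules of degrees $k$ and $l$ is $q^{-kl/r}\Rc$, and it is drawn as a positive crossing. Write $S<T$ if every element of $S$ is less than every element of $T$. On $\Lambda^k\otimes\Lambda^l$ we have the standard identities
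\begin{equation}\label{eq:R}
\Rc(x_S\otimes x_T)=x_T\otimes x_S\ \text{ if }S<T,\qquad Y_{l,k}\Rc_{k,l}=(-q)^{-kl}Y_{k,l},\qquad \Rc_{k,l}^{\tp}=\Rc_{l,k}.
\end{equation}

For $U$ we use the pivotal element acting on weight $a$ by $(-q)^{\sum_i(d+1-2i)a_i}$. For $d=2$ this gives the Kauffman bracket. For the auxiliary quantum groups $U_q(\mathfrak{sl}_m)$ below we use $q^{\sum_j(m+1-2j)a_j}$.

\begin{definition}
A \emph{web} is an embedded ribbon graph with directed edges labeled by integers $0\leq k\leq d$. Loops without vertices are allowed. Each vertex is a merge or a split, with left and right legs labeled $k$ and $l$ and third edge labeled $k+l$, or else a univalent source or sink on an edge labeled $d$.
\end{definition}

A web in a ball evaluates to a $U$-linear map \cite{RT90}. An edge labeled $k$ is colored by $\Lambda^k=\Lambda^k(\C^d)$, and sources and sinks identify $x_{\{1,\dots,d\}}$ with $1$.

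\begin{definition}
The skein module $\Sq(M)$ is the $\C$-span of the isotopy classes of closed webs in $M$, modulo all linear combinations of webs that agree outside a ball and evaluate to zero inside it. In $\Sq(\Sigma)=\Sq(\Sigma\times(0,1))$, the product $W_1W_2$ places $W_1$ above $W_2$.
\end{definition}

\begin{proposition}[\cite{CKM14,Eli15}]\label{prop:full}
For every $q$, each $U$-linear map between tensor products of the modules $\Lambda^k$ and their duals is the value of a linear combination of webs.
\end{proposition}

The same references give generators for the skein relations. For $d=3$ they are Kuperberg's relations \cite{Kup96}, up to the normalization of vertices.

A closed web has equally many sources and sinks. Since $kl=\binom{k+l}2-\binom k2-\binom l2$, it follows that in a closed web
\begin{equation}\label{eq:balance}
\sum_{\text{merges}}kl=\sum_{\text{splits}}kl.
\end{equation}

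Finally, we recall the description of the evaluation by \emph{beads}. Call a planar diagram \emph{upright} if all strands point upward at each vertex and at each crossing. At a crossing, put the two tensor factors of the $R$-matrix, or of its inverse, on the two strands. Put the pivotal element on each maximum traversed from left to right, and its inverse on each minimum traversed from left to right. Multiply the beads along each edge $e$. This gives a finite sum $\sum\bigotimes_e u_e$ of tensors of elements of the quantum group, which may be chosen to serve for any given finite set of colors. The value of a closed diagram is obtained by contracting the vertex tensors along the edges, as tensors of vector spaces, with $u_e$ inserted on $e$.

\section{Webs in Handlebodies}

Computations with threaded knots take place in the annulus. For webs we need a way to detect equality in the skein module of any handlebody.

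Let $N_g$ be the thickening of a plane with $g$ punctures, no two on the same horizontal line. Draw a horizontal ray from each puncture to the right. For $u=(u_1,\dots,u_g)\in U^g$ and a web diagram $W$, let $\hol_u(W)\in\C$ be the evaluation of $W$ in which $u_i$ acts on the tensor product of the strands meeting the $i$th ray. Since $u_i$ commutes with $U$-linear maps, $\hol_u$ is a linear functional on $\Sq(N_g)$.

For generic $q$, the next proposition is part of the identification of skein algebras with algebras of lattice gauge theory \cite{BFK98,BFR23}. At roots of unity we replace semisimplicity by the following standard facts.
\begin{enumerate}
\item[(a)] Tensor products of the modules $\Lambda^k$ and their duals are tilting \cite{And92,Par94}.
\item[(b)] The $U$-modules whose dominant weights satisfy $\lambda_1-\lambda_d\leq\ell$ are the modules of a quasi-hereditary quotient $S_\ell$ of $U$ \cite{Don98,Dot03}. So $S_\ell$ has finite global dimension, and higher Ext groups between its tilting modules vanish.
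\item[(c)] Let $T$ be a tilting $S_\ell$-module that has every indecomposable tilting module as a summand, and let $A=\End_U(T)$. Then $\End_A(T)=S_\ell$ and $\Ext_A^j(T,T)=0$ for $j>0$ \cite{Rin91}.
\end{enumerate}

\begin{proposition}\label{prop:hol}
If $x\in\Sq(N_g)$ and $\hol_u(x)=0$ for all $u$, then $x=0$.
\end{proposition}

\begin{proof}
Let $T$ be the direct sum of all tensor products of at most $\ell$ of the modules $\Lambda^k$ and $(\Lambda^k)^*$. A dominant weight with $\lambda_1-\lambda_d\leq\ell$ is a sum of at most $\ell$ fundamental weights, so (c) applies to $T$. Put $K_0=(T^*\otimes T)^{\otimes g}$.

Every web is isotopic to a box together with $g$ bands of parallel strands, where the $i$th band arches over the $i$th puncture and meets only the $i$th ray, along its right leg. By Proposition \ref{prop:full}, closing up with these bands defines a linear map $\cl:K_0^U\to\Sq(N_g)$. It is zero on the summands for which the two legs of a band do not match. For large $\ell$ we have $x=\cl(z)$ for some $z$. The functional $\hol_u\circ\cl$ applies $\phi\otimes v\mapsto\phi(u_iv)$ in the $i$th factor.

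Let $K_j=(A^{\otimes g})^{\otimes j}\otimes K_0$ be the bar complex computing $\mathrm{Tor}^{A^{\otimes g}}\big((T^*)^{\otimes g},T^{\otimes g}\big)$. It is a complex of tilting $U$-modules, where $U$ acts trivially on $A$. Sliding webs along the bands shows that $\cl$ vanishes on $\partial(K_1^U)$.

By (c) and the K\"unneth formula, $K_\bullet$ is exact in positive degrees and $H_0=(S_\ell^*)^{\otimes g}$. Since $U$ surjects onto $S_\ell$, the hypothesis says that $z\in\partial K_1$. Let $Z_j$ be the kernel of $\partial$ on $K_j$. For $j\geq1$ we have exact sequences $0\to Z_{j+1}\to K_{j+1}\to Z_j\to0$ of $S_{2g\ell}$-modules. By (b) they give
\[
\Ext^1(\C,Z_1)\cong\Ext^2(\C,Z_2)\cong\Ext^3(\C,Z_3)\cong\cdots=0.
\]
Hence the invariant $z$ lifts to $K_1^U$, and $x=\cl(z)=0$.
\end{proof}

\section{Threading Webs}

In this section $q$ is arbitrary. Fix $m\geq1$ and let $H=U_q(\mathfrak{sl}_m)$.

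Let $\A_m$ be the algebra with generators $\xi_{ij}$, for $1\leq i\leq d$ and $1\leq j\leq m$, and the following relations for $i<i'$ and $j<j'$:
\begin{gather*}
\xi_{ij}^2=0,\qquad \xi_{i'j}\xi_{ij}=-q^{-1}\xi_{ij}\xi_{i'j},\qquad \xi_{ij'}\xi_{ij}=-q^{-1}\xi_{ij}\xi_{ij'},\\
\xi_{ij}\xi_{i'j'}+\xi_{i'j'}\xi_{ij}=0,\qquad \xi_{ij'}\xi_{i'j}+\xi_{i'j}\xi_{ij'}=(q-q^{-1})\xi_{ij}\xi_{i'j'}.
\end{gather*}
We call $i$ the \emph{row} and $j$ the \emph{layer} of $\xi_{ij}$, and we write $\A_m^s$ for the part of degree $s$. The next proposition is quantum skew Howe duality.

\begin{proposition}[\cite{BZ08,LZZ11,CKM14}]\label{prop:howe}
The algebra $\A_m$ is a $U\otimes H$-module algebra with $\A_m^1=\C^d\otimes\C^m$.
\begin{enumerate}
\item Multiplying the layers in order gives an isomorphism of $U$-modules $\Lambda(\C^d)^{\otimes m}\cong\A_m$. An element of degree $k$ in a later layer moves past an element of degree $l$ in an earlier layer by $(-1)^{kl}\Rc^{-1}$.
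\item The same holds for $H$ and the rows. In particular $\Lambda(\C^m)^{\otimes d}\cong\A_m$ as $H$-modules.
\item The $H$-weight space of weight $a$ is $\Lambda^{a_1}\otimes\cdots\otimes\Lambda^{a_m}$. On it, $E_j^{(s)}$ splits a strand labeled $s$ off layer $j+1$ and merges it into layer $j$, and $F_j^{(s)}$ does the reverse.
\end{enumerate}
\end{proposition}

To check this in our conventions, note that the relations are those of the braided tensor power in (1), and that they are symmetric in rows and layers. For transcendental $q$ they span the image of $1+\Rc\otimes\Rc$, so both quantum groups act. Part (3) follows by applying $E_j$ and $F_j$ to monomials written with decreasing row indices. All matrix entries are Laurent polynomials, so the statements specialize to every $q$. The webs in (3), and their composites, are called \emph{ladders}.

For $a,b\in\Z_{\geq0}^m$, the \emph{cabled merge} takes strands labeled $a_1,\dots,a_m,b_1,\dots,b_m$, shuffles them into the order $a_1,b_1,\dots,a_m,b_m$ by negative crossings, and merges $a_j$ with $b_j$. The \emph{cabled split} first splits each layer and then undoes the shuffle, again by \emph{negative} crossings. Put
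\[
\nu=-q^{-1/d},\qquad \chi(a,b)=\sum_{i<j}a_jb_i.
\]
Define $\mu:\A_m^{mk}\otimes\A_m^{ml}\to\A_m^{m(k+l)}$, and $\delta$ in the opposite direction, by their components for the pair of weights $(a,b)$:
\begin{equation}\label{eq:vertices}
\mu=\nu^{\chi(a,b)}\,(\text{cabled merge}),\qquad
\delta=(-1)^{(m+1)kl}q^{a\cdot b-mkl}\,\nu^{\chi(a,b)}\,(\text{cabled split}).
\end{equation}

\begin{lemma}\label{lem:linear}
The map $\mu$ is the product of $\A_m$, and on each component
\begin{equation}\label{eq:delta}
\delta=\big({-(-q)^{-m}}\big)^{kl}\,q^{2a\cdot b}\,\mu^{\tp}.
\end{equation}
Both $\mu$ and $\delta$ are $H$-linear.
\end{lemma}

\begin{proof}
The statement about $\mu$ is Proposition \ref{prop:howe}(1). By \eqref{eq:R}, $\mu^{\tp}$ is $q^{-a\cdot b}\nu^{\chi(a,b)}$ times the cabled split, which gives \eqref{eq:delta}.

To prove that $\delta$ is $H$-linear we may assume that $q$ is transcendental. The transpose of the ladder $E_j$ with source weight $a$ is $q^{a_{j+1}-a_j-1}F_j$. Rescale the standard bilinear form by $q^{a\cdot a}$ on the weight space $a$. For the new form, $E_j$ and $qK_jF_j$ are adjoint. The same is true on $\A_m\otimes\A_m$, because
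\[
\Delta(qK_jF_j)=qK_jF_j\otimes K_j+1\otimes qK_jF_j.
\]
So the adjoint of the $H$-linear map $\mu$ is $H$-linear. This adjoint is $q^{2a\cdot b}\mu^{\tp}$.
\end{proof}

\begin{definition}
A \emph{shadow} of a closed web $W$ is an upright planar diagram $D$ of the underlying abstract graph, with the same left and right legs at each vertex, and with all crossings positive. Mark on $W$ two points for each crossing of $D$, on the corresponding edges and in the corresponding order. The vertices and marked points cut $W$ into \emph{arcs}. For an arc $e$, let $\rot(e)$ be the number of its left-to-right minima in $D$ minus the number of its left-to-right maxima.
\end{definition}

\begin{definition}\label{def:thread}
A \emph{state} $\sigma$ assigns to each arc labeled $k$ a vector $a\in\{0,\dots,d\}^m$ with $|a|=mk$, so that the vectors add at each merge and split. We form $W(\sigma)\in\Sq(M)$ as follows.
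\begin{itemize}
\item Replace each arc by $m$ parallel strands labeled $a_1,\dots,a_m$ from left to right.
\item Replace merges and splits by cabled merges and splits, and each source or sink by $m$ sources or sinks.
\item Suppose that at a crossing of $D$ the left and right incoming arcs carry $a$ and $b$, and that they continue as $a'$ and $b'$. Take the component of the element \eqref{eq:theta} for $H$ that maps the weights $(a,b)$ to $(a',b')$. Insert its two tensor factors, as ladders, at the two marked points.
\end{itemize}
The weight $w_D(\sigma)$ is the product of the following factors. At a vertex, $a$ and $b$ are the vectors on the left and right legs. In each case $|a|=mk$ and $|b|=ml$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\text{each arc }e& q^{-\rot(e)\sum_j(m+1-2j)a_j}\\
\text{each merge}& \nu^{\chi(a,b)}\\
\text{each split}& (-1)^{(m+1)kl}\,q^{a\cdot b-mkl}\,\nu^{\chi(a,b)}\\
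\text{each crossing of }D& q^{a'\cdot b'-mkl}
\end{array}
\]
The \emph{$m$th threading} of $W$ is
\begin{equation}\label{eq:thread}
W_D^{[m]}=\sum_\sigma w_D(\sigma)\,W(\sigma).
\end{equation}
\end{definition}

This is a $\Z[q^{\pm1/d}]$-combination of webs in a small neighborhood of $W$, and $W_D^{[1]}=W$. In the proofs we use an equivalent description: \emph{color each $k$-labeled edge of $W$ by $\A_m^{mk}$, put $\mu$ and $\delta$ at the vertices, and insert the $H$-beads of $D$ as $U$-linear coupons.}

\begin{example}\label{ex:knot}
Let $K$ be a knot labeled $k$ and let $D$ be a round circle. Write $e_s$ for a parallel copy of $K$ labeled $s$. Then $K_D^{[m]}$ is the coefficient of $z^{mk}$ in
\[
\prod_{j=1}^m\sum_{s=0}^d(q^{m+1-2j}z)^se_s=\prod_{i=1}^d\prod_{j=1}^m\big(1+q^{m+1-2j}z\lambda_i\big).
\]
If $q^2$ has order $m$, the right side is $\prod_i(1+z^m\lambda_i^m)$, so $K_D^{[m]}$ is $K$ threaded by $P_{m,k}$. For other $q$ we get a deformation of this polynomial. For instance, if $d=2$ and $k=1$ then $K_D^{[2]}=e_1^2+q^2+q^{-2}$.
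\end{example}

For $S\subset\{1,\dots,d\}$ let $y_S=x_S\otimes\cdots\otimes x_S\in\A_m$. It spans its $U$-weight space in $\A_m^{m|S|}$. By Proposition \ref{prop:howe}(2), this line is a trivial $H$-module.

\begin{lemma}\label{lem:y}
Let $|S|=k$ and $|T|=l$. Then $y_Sy_T=0$ if $S$ meets $T$, and otherwise
\[
y_Sy_T=(-1)^{\binom m2kl}(-q)^{-m\inv(S,T)}\,y_{S\cup T}.
\]
\end{lemma}

\begin{proof}
A row has degree at most $m$, which gives the first claim. If $T<S$, the formula follows from Proposition \ref{prop:howe}(1) and the first identity in \eqref{eq:R}. The element $y_{\{i\}}$ spans the top exterior power of row $i$, and $\Rc$ acts on two copies of $\Lambda^m(\C^m)$ by $q^m$. So Proposition \ref{prop:howe}(2) gives $y_{\{i'\}}y_{\{i\}}=(-q)^{-m}y_{\{i\}}y_{\{i'\}}$ for $i<i'$. In general, use the case $T<S$ to write $y_S$, $y_T$ and $y_{S\cup T}$ as decreasing products of the $y_{\{i\}}$, and reorder.
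\end{proof}

\section{Frobenius homomorphism for 3-manifolds}

From now on, whenever $\Fr$ appears, $q^2$ has order $n\geq2$ and $t^{1/d}=q^{n^2/d}$. Then $t=\pm1$. Considering the two parities of $n$ gives
\begin{equation}\label{eq:t}
(-q)^n=-t.
\end{equation}

Let $H'$ be a tensor power of $U_q(\mathfrak{sl}_n)$. Call an $H'$-module \emph{negligible} if it is a direct sum of modules, each of which has a tensor factor $\Lambda^s(\C^n)$ with $0<s<n$, pulled back from one factor of $H'$.

\begin{lemma}\label{lem:neg}
A closed diagram with $H'$-linear coupons evaluates to zero if one of its edges has a negligible color. In particular, a map between trivial modules is zero if it factors through a negligible module.
\end{lemma}

\begin{proof}
Cut the diagram open along a strand colored $\Lambda^s(\C^n)$. This module is simple, so the value is a multiple of its quantum dimension $[n]_q!/([s]_q![n-s]_q!)$, which is zero.
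\end{proof}

Let $L_k\subset\A_n^{nk}$ be the span of the $y_S$ with $|S|=k$, and let $L=\bigoplus_kL_k$. Let $\pi:\A_n\to L$ be the projection along the other $U$-weight spaces in each degree. By Proposition \ref{prop:howe}(2), $\pi$ is linear for $H=U_q(\mathfrak{sl}_n)$, its image is trivial, and its kernel is negligible. Elements $u,u'\in U$ act by $H$-linear maps, so Lemma \ref{lem:neg} gives $\pi u\pi u'\pi=\pi uu'\pi$. Thus $u\mapsto\pi u\pi$ makes $L_k$ a $U$-module. As a vector space, we identify $L_k$ with the $k$th exterior power at the parameter $t$, by $y_S\leftrightarrow x_S$. Put $\eta=(-1)^{\binom n2}$.

\begin{lemma}\label{lem:L}
Under this identification:
\begin{enumerate}
\item the components of $\mu$ and $\delta$ between the modules $L_k$ are $\eta^{kl}$ times the merge and the split at $t$;
\item $\Theta$ acts as the identity on $L_k\otimes X$ and on $X\otimes L_k$, for every $U$-module $X$;
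\item the braiding and the pivotal element of $U$ act on the modules $L_k$ as the braiding and the pivotal element at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:y}, \eqref{eq:delta} and \eqref{eq:t}, since here $q^{2a\cdot b}=q^{2nkl}=1$. The weights of $L_k$ lie in $n\Z^d$, so every $E_\beta$ and $F_\beta$ acts on it by zero. As $[s]_q!E_\beta^{(s)}=E_\beta^s$, and similarly for $F_\beta$, part (2) follows from \eqref{eq:theta}. Hence the braiding sends $y_S\otimes y_T$ to $t^{|S\cap T|-kl/d}\,y_T\otimes y_S$. This is the braiding at $t$, because $\Theta=1$ when $t=\pm1$. The pivotal elements agree by \eqref{eq:t}.
\end{proof}

Let $W\cup W'$ be an upright diagram of a web in $N_g$. Define $\hol_u(W^L\cup W')$ in the same way as $\hol_u(W\cup W')$, except that the edges of $W$ are colored by the $U$-modules $L_k$ and its vertices carry their values at $t$.

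\begin{proposition}\label{prop:key}
For every shadow $D$ of $W$ and every $u\in U^g$,
\[
\hol_u\big(W_D^{[n]}\cup W'\big)=\hol_u\big(W^L\cup W'\big).
\]
\end{proposition}

\begin{proof}
Let $\sum\bigotimes_eu_e$ be the $U$-beads of the given diagram, including those that come from $u_1,\dots,u_g$ by coproducts and antipodes. Let $\sum\bigotimes_eh_e$ be the $H$-beads of $D$. The two actions on $\A_n$ commute. So the left side is a double sum of contractions in which an edge $e$ of $W$ carries $u_eh_e$, the vertices of $W$ carry $\mu$ and $\delta$, and $W'$ contributes a scalar that depends only on the $U$-beads.

Fix one term $\bigotimes_eu_e$ and sum over the $H$-beads. The maps $u_e$ are $H$-linear. So are $\mu$ and $\delta$, by Lemma \ref{lem:linear}, and so are the sources and sinks, since $\A_n^{nd}=L_d$. The sum is therefore the evaluation for $H$ of the diagram $D$ with these coupons. By Lemma \ref{lem:neg}, we may insert $\pi$ on both sides of every coupon. All colors are then trivial $H$-modules, so the $H$-beads act as the identity.

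What remains is the contraction in which the edges of $W$ are colored by the $L_k$, with $u_e$ acting by $\pi u_e\pi$. By Lemma \ref{lem:L}(1) the vertices carry their values at $t$, up to signs $\eta^{kl}$ whose product is $1$ by \eqref{eq:balance}. Summing over the $U$-beads gives the right side.
\end{proof}

\begin{theorem}\label{thm:frob}
Let $M$ be a connected oriented 3-manifold.
\begin{enumerate}
\item The element $W_D^{[n]}\in\Sq(M)$ does not depend on $D$, and $\Fr(W)=W_D^{[n]}$ defines a linear map $\Fr:\St(M)\to\Sq(M)$.
\item This is the unique linear map that threads $P_{n,k}$ along each $k$-labeled component of a link. It is an algebra homomorphism if $M$ is a thickened surface.
\item Changing a negative crossing between a $k$-labeled edge of $W$ and an $l$-labeled edge of another web $W'$ into a positive one multiplies $W_D^{[n]}\cup W'$ by $q^{-2nkl/d}$. So if $q^{2n/d}=1$, the image of $\Fr$ is transparent, and for a surface it is central.
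\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\sum_ic_iW_i$ be a skein relation at $t$ supported in a ball $B$, and choose any shadows $D_i$. This includes the relation $W-W$ with two different shadows. The union of $B$ and the $W_i$ lies in an open handlebody in $M$. Identify it with $N_g$, preserving orientation, so that $B$ projects to a box that is disjoint from the rays and from all other strands.

By Lemma \ref{lem:L}(3), the box contributes to $\hol_u(W_i^L)$ exactly the evaluation of $W_i\cap B$ at $t$. Hence $\sum_ic_i\hol_u(W_i^L)=0$ for all $u$. Propositions \ref{prop:key} and \ref{prop:hol} give $\sum_ic_i(W_i)^{[n]}_{D_i}=0$ in $\Sq(N_g)$, and therefore in $\Sq(M)$.

(2) The disjoint union of shadows of two webs is a shadow of their union. This gives multiplicativity, and together with Example \ref{ex:knot} it gives the formula for links. Since $[d]_t!\neq0$, links span $\St(M)$: split every edge into strands labeled $1$, cancel sources against sinks, and expand the resulting antisymmetrizers in braids, as in \cite{Sik05}. This gives uniqueness.

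(3) By Lemma \ref{lem:L}(2), the two crossings of $L_k$ with $\Lambda^l$ differ by the factor $q^{2\wt\cdot\wt-2nkl/d}$. This equals $q^{-2nkl/d}$, because the weights of $L_k$ lie in $n\Z^d$. Now apply Propositions \ref{prop:key} and \ref{prop:hol} in a handlebody containing both webs and the crossing.
\end{proof}

\begin{theorem}\label{thm:comp}
For every web $W$, every shadow $D$ and every $m\geq1$, we have $\Fr\big(W_D^{[m]}\big)=W_D^{[nm]}$. Here the threading on the left is taken at $t$, and the one on the right at $q$.
\end{theorem}

\begin{proof}
We may take $M=N_g$. By Propositions \ref{prop:hol} and \ref{prop:key}, we must show that $\hol_u\big(W_D^{[nm]}\big)=\hol_u\big((W_D^{[m]})^L\big)$.

Divide the $nm$ layers into $m$ consecutive blocks of $n$. Let $H'=U_q(\mathfrak{sl}_n)^{\otimes m}$ be the corresponding subalgebra of $H=U_q(\mathfrak{sl}_{nm})$. As an $H'$-module, $\A_{nm}=\A_n^{\otimes m}$ is the sum of the trivial module $L^{\otimes m}$ and a negligible module. For an $H'$-linear map $\phi$ between modules split in this way, let $\bar\phi$ be its component between the trivial parts. By Lemma \ref{lem:neg}, this operation respects composition and tensor products.

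Fix the $U$-beads, as in the proof of Proposition \ref{prop:key}. The evaluation of $D$ for $H$ is also the evaluation of a planar diagram for $H'$. In that diagram each crossing is a coupon, and so is the ratio of the two pivotal elements at each left-to-right extremum. By Lemma \ref{lem:neg} we may replace every coupon $\phi$ by $\bar\phi$. The $U$-beads then act on the $U$-module $L^{\otimes m}$, as required. Identify $L^{\otimes m}$ with $\A_m$ at $t$, and let $a,b\in\Z^m$ denote weights there. We compare the other coupons with those that define $W_D^{[m]}$ at $t$. Put $\epsilon=(-1)^{n+1}$, so that $q^n=\epsilon t$.

\emph{Extrema.} The pivotal element of $H$ acts on weight $a$ by $q^{n^2\sum_j(m+1-2j)a_j}$. This is its value at $t$.

\emph{Vertices.} The product of $\A_n^{\otimes m}$ shuffles the blocks using $(-1)^{n^2a_jb_i}\Rc^{-1}$ and then multiplies within each block. By Lemma \ref{lem:L}, $\bar\mu$ is $\epsilon^{\chi(a,b)}\eta^{a\cdot b}$ times the map $\mu$ at $t$. By \eqref{eq:delta} and \eqref{eq:t}, the same factor relates $\bar\delta$ to the map $\delta$ at $t$.

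\emph{Crossings.} We claim that the map $\Rc$ of $H$ has bar equal to $\flip\circ\,q^{\wt\cdot\wt}$ on all sums of tensor products of the modules $\Lambda^s(\C^{nm})$. These include $\A_{nm}$, by Proposition \ref{prop:howe}(2). The claim does not depend on the choice of a weight-preserving splitting, and it passes to tensor products by the hexagon identities.

The trivial part of $\Lambda^s(\C^{nm})$ is spanned by the $x_S$ for which $S$ is a union of blocks. Such vectors are obtained by merging single blocks. By naturality, it is enough to consider $x_S\otimes x_T$ for two blocks $S$ and $T$. If $S=T$ or $S<T$, then $\Theta$ fixes this vector for weight reasons. If $T<S$, the bar of $\Rc$ sends it to $x_T\otimes x_S+c\,x_S\otimes x_T$ for some $c$. Apply the merge and use \eqref{eq:R}. With $\zeta=(-q)^{-n^2}=\pm1$, we get $\zeta^2=1+c\zeta$, so $c=0$. This proves the claim.

So a crossing does not change the weights on its strands, and it contributes $q^{n(a\cdot b-mkl)}$. This is $\epsilon^{a\cdot b-mkl}$ times its contribution at $t$.

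\emph{Signs.} Each of the $m$ layers of a state is now a labeling of $W$. By \eqref{eq:balance}, the factors $\eta^{a\cdot b}$ multiply to $1$. The exponent of $\epsilon$ is congruent modulo $2$ to
\[
\sum_{\text{vertices}}\ \sum_{i<j}a_jb_i+\sum_{\text{crossings}}\ \sum_{i\neq j}a_ib_j.
\]
This counts the crossings between different layers in the planar $m$-cable of $D$, each weighted by the product of its two labels. Join the sinks of $D$ to its sources by extra edges labeled $d$. A crossing of such an edge with an edge labeled $k$ adds $dk\,m(m-1)$ to the count, which is even. Every layer has now become a 1-cycle in the plane, and two such cycles meet an even number of times. So the total sign is $1$.
\end{proof}

\section{Frobenius homomorphism for surfaces}\label{sec:surfaces}

Let $W$ be a web without crossings on an oriented surface $\Sigma$, with labeling $f$. For another labeling $g$ of the same graph, let $W_g$ be the corresponding web. For two labelings put
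\[
\omega(g,g')=\sum_{\text{merges}}g(\text{right leg})\,g'(\text{left leg})-\sum_{\text{splits}}g(\text{right leg})\,g'(\text{left leg}).
\]
Let $W^\dagger$ be the abstract web obtained by exchanging the left and right legs at every split.

\begin{corollary}\label{cor:product}
Suppose that $W^\dagger$ has a shadow without crossings, and use it to define $\rot(g)=\sum_e\rot(e)g(e)$. Then in $\Sq(\Sigma)$,
\[
\Fr(W)=(-1)^{(n+1)\sum_{\mathrm{splits}}kl}\sum_{f_1+\cdots+f_n=nf}\nu^{\sum_{i<j}\omega(f_i,f_j)}\,q^{-\sum_j(n+1-2j)\rot(f_j)}\;W_{f_1}\cdots W_{f_n}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:R}, a split $Y'_{k,l}$ at $t$ equals $(-t^{1+1/d})^{kl}$ times $Y'_{l,k}$ followed by a positive crossing. Making this replacement at every split gives an embedding of $W^\dagger$, to which we apply Theorem \ref{thm:frob}.

Let $a$ and $b$ be the vectors on the left and right legs of a split of $W$. The negative crossings of the cabled split cancel against some of the new positive crossings. In those that remain, $b_i$ passes over $a_j$ for $i\leq j$. The crossings with $i=j$ are absorbed by the vertices, with total factor $(\nu q^{-1})^{a\cdot b}$. Now layer $i$ lies above layer $j$ for all $i<j$, at the splits as well as at the merges. So the cable is the product $W_{f_1}\cdots W_{f_n}$. Since $\chi(a,b)+\chi(b,a)+a\cdot b=n^2kl$, the total factor at a split is
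\[
(-t^{1+1/d})^{kl}\cdot t^{kl}q^{a\cdot b}\nu^{\chi(b,a)}\cdot(\nu q^{-1})^{a\cdot b}=(-1)^{(n+1)kl}\,\nu^{-\chi(a,b)}.\qedhere
\]
\end{proof}

\begin{example}
Let $d=3$, and let $h$ be the hexagon web on the closed or once-punctured torus. It has three edges labeled $1$. They leave a source through two splits in the order $3,2,1$, and they enter a sink through two merges in the order $1,2,3$. So $h^\dagger$ has a shadow with no crossings and no extrema. A labeling is a vector $g\in\Z_{\geq0}^3$ with $|g|=3$. The web $h_g$ is $h$, an oriented simple closed curve, or $\varnothing$, according as $g$ is a permutation of $(1,1,1)$, $(2,1,0)$, or $(3,0,0)$. We obtain
\[
\Fr(h)=(-1)^{n+1}\sum_{f_1+\cdots+f_n=(n,n,n)}\nu^{\sum_{i<j}\omega(f_i,f_j)}\,h_{f_1}\cdots h_{f_n},
\]
where $\omega(g,g')=\sum_{r<s}(g_sg'_r-g_rg'_s)$. For $n=2$, the six nonconstant terms are the products, in both orders, of three pairs of curves that meet once. Resolving the crossings gives
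\[
\Fr(h)=-h^2+2(\gamma_1+\gamma_2+\gamma_3),
\]
where $\gamma_1,\gamma_2,\gamma_3$ are the oriented smoothings of the three pairs.
\end{example}

For the rest of the paper $d=3$, and $\Sigma$ is a punctured surface of finite type and negative Euler characteristic. We regard Kuperberg's trivalent webs as webs in our sense by expanding each vertex as in the example. Fix an ideal triangulation without self-folded triangles and double its edges, so that $\Sigma$ is cut into triangles and bigons.

\begin{proposition}[\cite{SW07,FS22,DS24}]
The non-elliptic webs form a basis of $\Sq(\Sigma)$. Each has a position that minimizes its intersections with the edges, in which it meets each triangle in a honeycomb and some corner arcs, and each bigon in parallel strands joined by crossbars.

Record for each triangle the signed size of the honeycomb and the numbers of corner arcs of the six oriented types. This gives a bijection from the basis to the set $\mathcal K$ of all such integer vectors for which the numbers of strands in each direction agree on the two sides of every edge.
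\end{proposition}

Write $W_\kappa$ for the web with coordinates $\kappa$, and $\|\kappa\|$ for its total intersection number with the edges of the triangulation. Every nonzero element of $\mathcal K$ is uniquely a positive multiple of a primitive element of $\mathcal K$. A web is expanded in the basis by resolving crossings and reducing faces. This process has coefficients in $\Z[q^{\pm1/3}]$ and does not increase intersection numbers. By a \emph{unit} we mean a signed power of $q^{1/3}$.

\begin{lemma}\label{lem:lead}
For every shadow $D$, the threading $(W_\kappa)_D^{[m]}$ is a unit times $W_{m\kappa}$, plus a $\Z[q^{\pm1/3}]$-combination of the $W_{\kappa'}$ with $\|\kappa'\|<m\|\kappa\|$.
\end{lemma}

\begin{proof}
We may assume that $q$ is transcendental, so that modules are semisimple. We work modulo the span of the lower terms. A strand labeled $2$ is a reversed strand labeled $1$, and strands labeled $0$ or $3$ can be erased. So we may discard every state that differs from $(1,\dots,1)$ at a point where $W_\kappa$ crosses a side of a triangle. The identity of a tensor product of copies of $\C^3$ and its dual is the projection to the top summand, called the clasp, plus maps that factor through shorter tensor products. So we may also put a clasp on every side of every triangle.

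A clasp absorbs smaller clasps. We may therefore clasp separately the cable of each piece of $W_\kappa$, meaning each bigon, corner arc, and honeycomb. Each clasped piece lies in a one-dimensional space. For a bigon or an arc, this is the endomorphism space of a simple module. For a honeycomb of size $c$, it is the space of invariants in the third tensor power of $\mathrm{Sym}^{mc}\C^3$ or of its dual. So each piece is determined by one matrix entry, which we compute from the coloring by $\A_m$. Note that the vertices and the $H$-beads preserve $U$-weights.

For a bigon or an arc, take the entry between highest weight vectors. Each crossbar is a tree, so its internal weights are forced. For a honeycomb, give every leg on the $i$th side the weight of $y_{\{i\}}$. At each trivalent vertex, the $i$th coordinates of the three weights are nonnegative and sum to $m$. Moving inward from the $i$th side one row at a time, we find that this coordinate is $m$ on the edges parallel to the legs of that side, and $0$ on all other edges.

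In each case exactly one assignment of weights contributes, and each of its weight spaces is spanned by some $y_S$. On these lines $H$ acts trivially, so the $H$-beads of $D$ together contribute $1$. By Lemma \ref{lem:y} and \eqref{eq:delta}, every vertex contributes a unit. The same computation with $m=1$ applies to $W_{m\kappa}$.

So, up to units, the two skeins consist of the same clasped honeycombs and the same corner arcs, possibly in a different order within each corner. Two neighboring arcs can be exchanged by a Reidemeister II move, and the clasps absorb the two new crossings at the cost of units.
\end{proof}

\begin{theorem}\label{thm:basis}
For each primitive $\kappa\in\mathcal K$ choose a shadow $D_\kappa$ of $W_\kappa$. Put $B_{m\kappa}=(W_\kappa)^{[m]}_{D_\kappa}$ for $m\geq1$, and $B_0=\varnothing$. Then $\{B_\kappa:\kappa\in\mathcal K\}$ is a basis of $\Sq(\Sigma)$ for every $q$. If $q^2$ has order $n$, then $\Fr(B_\kappa)=B_{n\kappa}$ for all $\kappa\in\mathcal K$.
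\end{theorem}

\begin{proof}
By Lemma \ref{lem:lead}, the matrix expressing the $B_\kappa$ in terms of the $W_\kappa$ is triangular with respect to $\|\kappa\|$, with units on the diagonal. The formula for $\Fr$ is Theorem \ref{thm:comp}.
\end{proof}

\end{document}
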